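\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{definition}[lem]{Definition}
\newtheorem{ex}{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\airr}{\operatorname{a.irr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\overline{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
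\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title[Points of degree $d$ and effective Mordell--Lang]{Curves with infinitely many points of degree $d$ and the effective Mordell--Lang problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that deciding whether a curve over a number field has infinitely many points of a given degree is equivalent to the effective Mordell--Lang problem for subvarieties of abelian varieties of arbitrary dimension. Computing the gonality, computing the arithmetic degree of irrationality, and deciding whether a subvariety of an abelian variety has a rational point are also equivalent to each other. The main step is to construct, from any such subvariety, a curve whose points of low degree are governed by it over every number field.
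\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$. A variety is called nice if it is smooth, projective and geometrically integral. Given a nice curve $C/k$ and an integer $d$, one would like to decide whether $C$ has infinitely many closed points of degree $d$. Work on this question rests on the following theorem.

\begin{thm}[Faltings \cite{Faltings}]\label{faltings}
Let $Y$ be a closed subvariety of an abelian variety $A/k$. There are finitely many points $y_i\in Y(k)$ and abelian subvarieties $A_i\subset A$ such that $y_i+A_i\subset Y$ and $Y(k)=\bigcup_i\,(y_i+A_i(k))$.
\end{thm}

It is applied to the image $W_d$ of $\Sym^dC$ in the Picard variety $\Pic^d_C$. The outcome is that all but finitely many points of degree $d$ move in a pencil or in a translate of an abelian variety of positive rank \cite[Theorem 4.2]{BELOV}. See \cite{VV} for a survey.

\begin{definition}
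For a finite extension $K/k$, the gonality $\gon_KC$ is the least degree of a nonconstant map $C_K\to\PP^1_K$. The arithmetic degree of irrationality $\airr_KC$, also called the minimum density degree, is the least $d$ for which $C_K$ has infinitely many points of degree $d$.
\end{definition}

These invariants satisfy $\airr_KC\leq\gon_KC\leq2\airr_KC$ \cite{AH,Frey}. Harris and Silverman \cite{HS} and Abramovich and Harris \cite{AH} showed that in degrees $2$ and $3$ an infinite supply of points forces a map of at most that degree from $C_{\kb}$ to $\PP^1$ or to an elliptic curve. Debarre and Fahlaoui \cite{DF} found further curves in every degree $d\geq4$, and Kadets and Vogt \cite{KV} carried the geometric classification up to $d=5$.

The modular curves $X_0(N)/\Q$ have been treated one degree at a time: by Bars \cite{Bars} for $d=2$, by Jeon \cite{Jeon} for $d=3$, and by Derickx and Orli\'c \cite{DO} and Hwang and Jeon \cite{HJ} for $d=4$. Degree $5$ is studied in \cite{DHJO}. Using the degree pairing of \cite{DO}, one part of the problem has recently been settled in all degrees at once.

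\begin{thm}[Derickx, Jeon, Kwon, Orli\'c {\cite[Theorem 1.1]{DJKO}}]
An algorithm lists, for any given $d$, the levels $N$ such that $X_0(N)$ has a map of degree $d$ over $\Q$ to an elliptic curve.
\end{thm}

The same authors point out that no such algorithm is known for the gonality. None is known for the infinitude of points of degree $d$ either. In this paper we determine exactly how hard these problems are for arbitrary curves. We compare them with two basic problems of Diophantine geometry.

\begin{definition}
In both problems the input is an abelian variety $A/k$, of any dimension, and a closed subvariety $Y\subset A$.
\begin{itemize}
\item The \emph{existence problem} asks whether $Y(k)\neq\emptyset$.
\item The \emph{effective Mordell--Lang problem} asks for points $y_i$ and generators of subgroups $\Gamma_i\subset A(k)$, finite in number, such that $Y(k)=\bigcup_i\,(y_i+\Gamma_i)$.
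\end{itemize}
Two problems are \emph{equivalent} if each can be solved by an algorithm that has an oracle for the other.
\end{definition}

The effective Mordell--Lang problem contains the determination of the rational points on curves of genus at least $2$, and the computation of Mordell--Weil groups. Our main results are the next two theorems, which are unconditional.

\begin{thm}\label{exactthm}
Deciding whether a given nice curve $C/k$ has infinitely many points of a given degree $d$ is equivalent to the effective Mordell--Lang problem over $k$.
\end{thm}

\begin{thm}\label{minthm}
The following problems are equivalent:
\begin{enumerate}[(1)]
\item computing $\airr_kC$ for a given nice curve $C/k$;
\item computing $\gon_kC$ for a given nice curve $C/k$;
\item the existence problem over $k$.
\end{enumerate}
\end{thm}

The varieties $W_d$ are very special among subvarieties of abelian varieties, and we ask only whether a set of points is infinite, not what its elements are. One could therefore hope that the question is easier than making Theorem \ref{faltings} effective in general. By Theorem \ref{exactthm} it is not. The reason is that every subvariety of an abelian variety is visible in the low degree points of some curve.

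\begin{thm}\label{universalthm}
Let $Z\subset Y$ be closed subvarieties of an abelian variety over $k$, with $Y$ nonempty and $Z$ possibly empty. One can construct a nice curve $C/k$ and an integer $d$ such that for every finite extension $K/k$:
\begin{enumerate}[(1)]
\item $\gon_KC\leq d$ if and only if $Z(K)\neq\emptyset$;
\item $\airr_KC\leq d$ if and only if $Z(K)\neq\emptyset$ or $Y(K)$ is infinite.
\end{enumerate}
\end{thm}

In the positive direction we obtain algorithms under a standard hypothesis. We say that \emph{abelian descent suffices over $k$} if, whenever $Y\subset A$ is closed and $Y(k)=\emptyset$, there is an $n\geq1$ such that the preimage of $Y$ in each $n$-covering of $A$ has no point over some completion of $k$. See Stoll \cite{Stoll} for questions and conjectures of this kind.

\begin{cor}\label{descentcor}
If abelian descent suffices over $k$, then $\gon_kC$ and $\airr_kC$ are computable. If it suffices over $\Q$, there are algorithms which, given $d$, list all $N$ with $\gon_\Q X_0(N)\leq d$ and all $N$ such that $X_0(N)$ has infinitely many points of degree at most $d$.
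\end{cor}

\begin{remark}
The closest earlier result that we know is due to Debarre and Klassen \cite{DK}. For a smooth plane curve of degree $e\geq8$, both $\gon_kC$ and $\airr_kC$ equal $e-1$ if $C(k)\neq\emptyset$, and $e$ otherwise. So computing either invariant decides the existence of points on these plane curves. Kim \cite{Kim} compared decision and search problems for rational points on curves. The existence of rational points on arbitrary varieties over $\Q$ is undecidable by the recent preprints \cite{OAI,BB}. Those results do not cover subvarieties of abelian varieties, and we do not use them.
\end{remark}

In Section \ref{bundlesection} we place $Y$ in the Jacobian of a curve $B$ and construct a semistable vector bundle $\cG$ on $B$, of small slope, such that $\cG\otimes\alpha$ has sections exactly for $\alpha\in Y$. On $\PP(\cG)$, with a suitable polarization, the divisors of least degree are then parametrized by $Y$. The use of projective bundles goes back to \cite{DF}, where the base is an elliptic curve.

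In Section \ref{cisection} we show that on a suitable complete intersection curve in any nice variety of dimension at least $3$, almost all points of low degree are cut out by divisors, up to a bounded error. This follows the approach of Reider \cite{Reider}, Lazarsfeld \cite{Laz}, and Smith and Vogt \cite{SV}. The general theorem of \cite{SV} concerns surfaces of irregularity $0$, whereas here the Picard variety carries all the information.

Section \ref{prescribedsection} combines the two constructions. It contains the proof of Theorem \ref{universalthm} and a variant for locally closed subvarieties. Section \ref{algorithmsection} gives the reductions in the other direction, and ends with the proofs of Theorems \ref{exactthm} and \ref{minthm}.

We do not obtain an unconditional algorithm. By Theorem \ref{exactthm}, one that worked for all curves and degrees would make the Mordell conjecture effective. Also, the degree $d$ in Theorem \ref{universalthm} depends on $Y$, and the curves are built for the purpose. Our results therefore leave room for better methods in a fixed degree, or for a special family such as $X_0(N)$.

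\section{Vector bundles}\label{bundlesection}

\subsection{Notation and definitions}\label{notation}

Subvarieties are reduced, but may be reducible. The letter $K$ always denotes a finite extension of $k$. Inputs to algorithms are given by equations, as in \cite[Section 5]{BGGP}. A first order statement over $\kb$ about such data is decidable by elimination of quantifiers. Hence, if objects over $k$ with a first order property are known to exist, one of them can be found by enumeration. We first prove existence, and check in Remark \ref{effective} that all the properties involved are decidable.

For a vector bundle $\cE$ on a nice curve we write $\mu(\cE)=\deg\cE/\rk\cE$. The largest and smallest Harder--Narasimhan slopes are $\mu_{\max}(\cE)$ and $\mu_{\min}(\cE)$. In characteristic $0$ they are additive in tensor products, and symmetric powers of semistable bundles are semistable \cite[Section 6.4]{PAG}. A twist of $\cE$ by a line bundle of degree less than $-\mu_{\max}(\cE)$ has no sections, so
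\begin{equation}\label{h0bound}
h^0(\cE)\leq\rk\cE\cdot\max(0,\mu_{\max}(\cE)+1).
\end{equation}

\begin{lem}\label{embedding}
Every abelian variety $A/k$ is an abelian subvariety of the Jacobian of a nice curve $B/k$ of genus at least $2$ with a rational point.
\end{lem}

\begin{proof}
After enlarging $A$ we may assume that $\dim A\geq2$. Let $B$ be a smooth complete intersection curve through the origin of the dual $A^\vee$. By the Lefschetz theorem $H_1(B(\C),\Z)\to H_1(A^\vee(\C),\Z)$ is surjective. So the Jacobian of $B$ maps onto $A^\vee$ with connected kernel, and the dual map is a closed immersion.
\end{proof}

In the rest of this section $B$ is a nice curve of genus $g\geq2$ with a point $b\in B(k)$, canonical bundle $\omega$ and Jacobian $J$. Points of $J(K)$ are identified with line bundles of degree $0$ on $B_K$. Let $\cP$ be the Poincar\'e bundle on $B\times J$ which is trivial on $\{b\}\times J$, and let $\cM$ be a very ample line bundle on $J$.

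\subsection{Bundles with prescribed sections}

Let $Y\subset J$ be a nonempty closed subvariety, and let $p,q$ be the projections from $B\times Y$ to $B$ and $Y$. For large $m$ the sheaf
$$\cV_Y=p_*(\cP|_{B\times Y}\otimes q^*\cM^m)$$
is a vector bundle whose fibre at $b$ is $H^0(Y,\cM^m)$, and the higher direct images vanish. Put $\cE_Y=\cV_Y^\vee$ and $\cE_\emptyset=0$. For $Y=J$ these are the bundles of Raynaud \cite{Raynaud}; see also \cite{Hein}.

\begin{lem}\label{fourier}
For all large $m$ we have $\mu_{\max}(\cE_Y)\leq1/10$, and for every $\alpha\in J(\kb)$
$$h^0(\cE_Y\otimes\alpha)=\begin{cases}1&\text{if }\alpha\in Y,\\0&\text{otherwise.}\end{cases}$$
If $\alpha\in Y$, the value at $b$ of a nonzero section is a nonzero multiple of the linear form on $H^0(Y_{\kb},\cM^m)$ given by evaluation at $\alpha$.
\end{lem}

\begin{proof}
We work over $\kb$. By Serre duality and the vanishing of higher direct images under $p$, the dual of $H^0(\cE_Y\otimes\alpha)$ is
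$$H^1(B,\cV_Y\otimes\alpha^{-1}\otimes\omega)=H^1(B\times Y,\ \cP\otimes p^*(\alpha^{-1}\otimes\omega)\otimes q^*\cM^m).$$
We compute this group using $q$. Put $\cR^i_\alpha=R^iq_*(\cP|_{B\times Y}\otimes p^*(\alpha^{-1}\otimes\omega))$ for $i=0,1$. These sheaves are the kernel and cokernel of the restriction to $Y$ of a translate of one fixed map of vector bundles on $J$. By generic flatness and noetherian induction on the parameter $\alpha\in J$, they form a bounded family. So for all large $m$, independently of $\alpha$, the sheaves $\cR^i_\alpha\otimes\cM^m$ have no higher cohomology, and the group above is $H^0(Y,\cR^1_\alpha\otimes\cM^m)$.

For $Y=J$, relative duality identifies $\cR^1_\alpha$ with the structure sheaf of the largest subscheme of $J$ over which $\cP\otimes p^*\alpha^{-1}$ is trivial. By the universal property of $J$ this is the reduced point $\alpha$. The top direct image commutes with base change. So for arbitrary $Y$, the sheaf $\cR^1_\alpha$ has length $1$ if $\alpha\in Y$ and is zero otherwise. This proves the formula for $h^0$. For $\alpha\in Y$, restriction to $B\times\{\alpha\}$ is a nonzero map $\cV_Y\to\alpha$, and at $b$ it is evaluation at $\alpha$.

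The bundle $\cV_J$ is the pullback, by the map $B\to J^\vee$ defined by $\cP$, of the Fourier--Mukai transform of $\cM^m$. The pullback of this transform by the isogeny $\phi_{\cM^m}=m\phi_\cM:J\to J^\vee$ is a direct sum of copies of $\cM^{-m}$ \cite[Proposition 3.11]{Mukai}. Hence $\cV_J$ is semistable of slope $-c/m$, with $c$ independent of $m$. For large $m$ the map $\cV_J\to\cV_Y$ is surjective, so $\mu_{\max}(\cE_Y)\leq c/m$.
\end{proof}

\subsection{Semistable extensions}

The bundle $\cE_Y$ need not be semistable. We now make it so without changing the sections of its twists. The deformation argument is of the kind used by Laumon \cite{Laumon} for very stable bundles.

\begin{lem}\label{semistable}
Let $\cE\neq0$ be a vector bundle on $B$ with $\mu_{\max}(\cE)\leq1/10$. Then $\cE$ is a subbundle of a semistable bundle $\cG$, defined over $k$, such that $\rk\cG\geq3$, $1/10<\mu(\cG)<1/5$, and $H^0(\cG\otimes\alpha)=H^0(\cE\otimes\alpha)$ for all $\alpha\in J(\kb)$.
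\end{lem}

\begin{proof}
Put $\lambda=\min(0,\mu_{\min}(\cE))$. Choose a multiple $w$ of $5$ so large that
$$w\geq2(2g-\lambda)\rk\cE\qquad\text{and}\qquad\frac1{10}<\frac{\deg\cE+w/5}{\rk\cE+w}<\frac15.$$
Call a bundle of rank $w$ and degree $w/5$ \emph{good} if it is semistable and all its nonzero subsheaves of rank at most $w/2$ have negative degree. This is an open condition, and it is preserved by twists of degree $0$. By Lange \cite[Satz 2.2]{Lange}, a subbundle of rank $s$ of a general bundle of this rank and degree has slope at most $1/5-(g-1)(1-s/w)$. So there is a good bundle $\cW_0$ over $\kb$, and after twisting we may assume that its determinant is $\cO(\frac w5b)$.

Take $t>2g-2-\lambda$ such that $\cW_0(tb)$ is globally generated. Then $w-1$ general sections exhibit $\cW_0$ as an extension of $\cN=\cO((\frac w5+(w-1)t)b)$ by $\cO(-tb)^{w-1}$. Put $\cE_0=\cE\oplus\cO(-tb)^{w-1}$ and consider all extensions
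$$0\to\cE_0\to\cG\to\cN\to0.$$
They are parametrized by the affine space $\Ext^1(\cN,\cE_0)$, which is defined over $k$. On a dense open subset the quotient $\cW=\cG/\cE$ is good. There we have $H^0(\cW\otimes\alpha)=0$ for all $\alpha$, and $\mu_{\min}(\cG)\geq\lambda$. Since rational points are dense in affine space, it is enough to show that the general $\cG$ is semistable.

Suppose it is not. Over a smaller dense open subset, the maximal destabilizing subbundles $\cF\subset\cG$ form a family. Fix a point of this subset and put $\cQ=\cG/\cF$. The subbundle $\cF$ follows every first order deformation of the extension, so the composite
$$\Ext^1(\cN,\cE_0)\to\Ext^1(\cG,\cG)\to\Ext^1(\cF,\cQ)$$
is zero. Let $u\in\Hom(\cQ,\cF\otimes\omega)$, and let $\theta:\cG\to\cG\otimes\omega$ be the map it induces. By Serre duality, the vanishing of the composite says that $\theta(\cE_0)\subset\cE_0\otimes\omega$. Since $\theta^2=0$, the induced map $\cN\to\cN\otimes\omega$ is zero, and so $\theta(\cG)\subset\cE_0\otimes\omega$. By the choice of $t$ we have $\Hom(\cG,\omega(-tb))=0$. Therefore $\theta(\cG)\subset\cE\otimes\omega$, and we obtain an injection
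$$\Hom(\cQ,\cF\otimes\omega)\hookrightarrow\Hom(\cQ,\cE\otimes\omega).$$

As $\mu(\cF)>\mu(\cQ)$, Riemann--Roch shows that the left side has dimension at least $\rk\cQ\rk\cF$. By \eqref{h0bound} the right side has dimension at most $(2g-\lambda)\rk\cQ\rk\cE$. Hence $\rk\cF\leq w/2$, and the image of $\cF$ in $\cW$ has degree at most $0$. Also $\deg(\cF\cap\cE)\leq\frac1{10}\rk(\cF\cap\cE)$. So $\mu(\cF)\leq1/10<\mu(\cG)$, a contradiction.
\end{proof}

\subsection{Divisors of least degree}

Let $\cG$ be as in Lemma \ref{semistable}, of rank $r$ and slope $\mu$. Let $\pi:P=\PP(\cG)\to B$ be the bundle of one-dimensional quotients, so that $\dim P=r$ and $\pi_*\cO(a)=\Sym^a\cG$ for $a\geq0$. Write $\xi$ and $F$ for the numerical classes of $\cO(1)$ and of a fibre.

\begin{prop}\label{leastdegree}
There is an ample $\Q$-divisor $H_0$ on $P$ such that $\xi\cdot H_0^{r-1}=1/2$, and $D\cdot H_0^{r-1}\geq1$ for every nonzero effective divisor $D$ on $P_{\kb}$ whose class is not $\xi$. The effective divisors of class $\xi$ on $P_K$ are geometrically integral. They are the zero loci of the nonzero sections in
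$$H^0(P_K,\cO(1)\otimes\pi^*\alpha)=H^0(B_K,\cE\otimes\alpha),\qquad\alpha\in J(K).$$
\end{prop}

\begin{proof}
Put $\tau=(r\mu-\frac12)/(r-1)$ and $H_0=\xi-\tau F$. Since $\mu<1/2$ we have $\tau<\mu$, and since $\cG$ is semistable, $H_0$ is ample \cite[Section 6.4]{PAG}. From $\xi^r=r\mu$ and $\xi^{r-1}F=1$ we get
$$(a\xi+cF)\cdot H_0^{r-1}=\frac a2+c\in\tfrac12\Z\qquad(a,c\in\Z).$$
Suppose that $a\xi+cF$ is the class of a nonzero effective divisor. Then $a\geq0$, and $a\mu+c\geq0$ because $\Sym^a\cG$ is semistable. If $a=0$, then $c\geq1$. If $a=1$, then $c\geq0$. If $a\geq2$, then $\frac a2+c\geq a(\frac12-\mu)>\frac35$. So the degree is at least $1$ unless $(a,c)=(1,0)$. In particular $\xi$ is not a sum of two nonzero effective classes. The last statement follows from $\Pic P_K=\Z\cdot\cO(1)\oplus\pi^*\Pic B_K$.
\end{proof}

\section{Complete intersection curves}\label{cisection}

In this section $P/k$ is any nice variety of dimension $r\geq3$, $H$ is a very ample divisor on $P$, and $\Lambda$ is a positive integer. For a divisor or line bundle $D$ on $P$ we write $\deg D=D\cdot H^{r-1}$. Our aim is the following result.

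\begin{prop}\label{cutting}
There are a nice curve $C\subset P$ over $k$ and integers $M\geq1$ and $\nu>2M$ with the following properties. We have $D\cdot C=\nu\deg D$ for every divisor $D$, and no effective divisor of degree at most $\Lambda$ on $P_{\kb}$ contains $C$. Moreover, for every $K$:
\begin{enumerate}[(1)]
\item All but finitely many closed points $x\in C_K$ of degree at most $\nu\Lambda$ lie on a prime divisor $D\subset P_K$ with
$$\deg D\leq\Lambda\qquad\text{and}\qquad\deg x\leq D\cdot C\leq\deg x+M.$$
\item A pencil on $P_K$ without fixed components, whose members $D$ have degree at most $\Lambda$, induces a map $C_K\to\PP^1_K$ of degree between $D\cdot C-M$ and $D\cdot C$.
\end{enumerate}
\end{prop}

We cut $P$ down to a surface first, and then choose a curve of much larger degree on that surface.

\begin{lem}\label{surface}
For all large $t$ there is a nice surface $S\subset P$ over $k$, the intersection of $r-2$ members of $|tH|$, such that no effective divisor of degree at most $\Lambda$ contains $S$, and restriction is a bijection
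$$\{D\geq0\text{ on }P_{\kb}:\deg D\leq\Lambda\}\longrightarrow\{E\geq0\text{ on }S_{\kb}:E\cdot H\leq t^{r-2}\Lambda\}.$$
\end{lem}

\begin{proof}
We begin over $\C$. Consider the line bundles $\cL$ on $P$ such that $\deg\cL\leq\Lambda$ and $\cL\cdot H'\cdot H^{r-2}\geq0$ for all ample $H'$. For $H'$ near $H$, both $H'$ and $2H-H'$ are ample, so $0\leq\cL\cdot H'\cdot H^{r-2}\leq2\Lambda$. The pairing $(D,D')\mapsto D\cdot D'\cdot H^{r-2}$ on numerical classes is nondegenerate by the Hodge index theorem. Hence these $\cL$ lie in finitely many numerical classes, and form a bounded family.

By Serre duality and Serre vanishing, for all large $t$ we have $H^i(P,\cL(-jtH))=0$ for all such $\cL$, all $i<r$ and all $j\geq1$. The Koszul complex then gives $H^0(P,\cL)\cong H^0(S,\cL)$ for every complete intersection surface $S$ of the stated type.

For large $t$ and very general $S$, the map $\Pic P\to\Pic S$ is an isomorphism. Indeed, the Grothendieck--Lefschetz theorem applies down to a smooth threefold $T$. The bundle $K_T+tH$ is the restriction of $K_P+(r-2)tH$, so it is globally generated, and the Noether--Lefschetz theorem \cite[Theorem 1]{RS} gives $\Pic T\cong\Pic S$. If $E$ is as in the statement, then $\cO_S(E)$ extends uniquely to $P$, and the extension is one of the bundles $\cL$ above. So the conclusion holds for very general $S$.

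The conclusion involves only cycles of bounded degree. By the theory of Chow varieties and Chevalley's theorem, it defines a constructible subset of $|tH|^{r-2}$. This subset is dense, so it contains a dense open set, and hence a $k$-point for which $S$ is smooth.
\end{proof}

Fix such $t$ and $S$, and put $h=H|_S$ and $L=t^{r-2}\Lambda$. The next two lemmas are over $\kb$. Let $\delta$ be the dimension of the Chow variety of curves $E\subset S$ with $h\cdot E<4L$. An integral curve of this kind has at most $16L^2$ singular points, and two distinct ones meet in at most $16L^2$ points.

\begin{lem}\label{transversal}
If $n>\max(4L,2\delta)$, a general $C\in|nh|$ meets every integral curve $E\subset S$ with $h\cdot E<4L$ with multiplicity greater than $1$ in at most $16L^2+\delta$ points.
\end{lem}

\begin{proof}
The tuples consisting of such an $E$ and $\delta+1$ distinct smooth points of $E$ depend on at most $2\delta+1$ parameters. Requiring $C$ to be tangent to $E$ at these points imposes $2\delta+2$ independent conditions on $|nh|$, because $n\geq2\delta+1$. So a general $C$ is tangent to each $E$ at no more than $\delta$ smooth points.
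\end{proof}

The following lemma is an instance of Reider's method \cite{Reider,Laz}; compare \cite[Section 2.1]{SV}.

\begin{lem}\label{reider}
Let $n>8L$ and let $C\in|nh|$ be smooth. Let $T$ be an effective divisor on $C$ with $\deg T\leq2nL$ and $h^0(C,T)\geq2$. Then there are a nonzero effective divisor $G$ on $S$ and an effective divisor $R$ on $C$ with
$$h\cdot G<4L,\qquad G|_C\leq T+R,\qquad\deg R\leq16L^2.$$
\end{lem}

\begin{proof}
By Riemann--Roch, $T$ does not impose independent conditions on $|K_C|$, and hence not on $|K_S+C|$. Let $T'\leq T$ be minimal with the latter property. Then $T'$ is a nonempty local complete intersection in $S$, and it has the Cayley--Bacharach property for $|K_S+C|$. By \cite[Theorem 5.1.1]{HL} there is a locally free extension
$$0\to\cO_S\to\cR\to\cI_{T'}(C)\to0.$$
We have $c_1(\cR)^2=n^2h^2>8nL\geq4c_2(\cR)$. Bogomolov's theorem \cite[Section 4]{Laz} gives a divisor class $G$, a finite subscheme $T''$ and an exact sequence
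$$0\to\cO_S(C-G)\to\cR\to\cI_{T''}(G)\to0$$
with $(C-2G)\cdot h>0$. In particular $(C-G)\cdot h>0$, so the composite $\cO_S(C-G)\to\cI_{T'}(C)$ is nonzero. Thus we may take $G$ to be an effective divisor containing $T'$. Comparing second Chern classes gives
$$C\cdot G-G^2\leq\deg T'.$$
By the Hodge index theorem, $G^2\leq(C\cdot G)^2/C^2<C\cdot G/2$. Therefore $C\cdot G<2\deg T'\leq4nL$, that is, $h\cdot G<4L$. It follows that $G$ does not contain $C$, and that $G^2\leq(h\cdot G)^2\leq16L^2$. Take $R=G|_C-T'$.
\end{proof}

The arithmetic input is an observation of Abramovich--Harris \cite{AH} and Frey \cite{Frey}.

\begin{lem}\label{frey}
Let $C/K$ be a nice curve and let $e\geq1$. All but finitely many points $x$ of degree $e$ on $C$ satisfy $h^0(C,2x)\geq2$.
\end{lem}

\begin{proof}
We need only consider points with $h^0(C,x)=1$, and these have distinct classes in $W_e(K)$. By Theorem \ref{faltings}, all but finitely many of them satisfy $[x]+A'\subset W_e$ for some abelian variety $A'\neq0$. Writing $2[x]=([x]+a)+([x]-a)$ for $a\in A'(\kb)$ produces infinitely many effective divisors in the class of $2x$.
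\end{proof}

\begin{proof}[Proof of Proposition \ref{cutting}]
Put $c=32L^2+\delta$ and $M=(L+1)c+16L^2(L+1)^2$. Take $n>2M$, and a smooth $C\in|nh|$ over $k$ which satisfies the conclusion of Lemma \ref{transversal}. Put $\nu=nt^{r-2}$, so that $\nu\Lambda=nL$ and $D\cdot C=\nu\deg D$. An effective divisor of degree at most $\Lambda$ meets $S$ in a curve of $h$-degree at most $L<n$, so it does not contain $C$.

(1) By Lemma \ref{frey} we may assume that $h^0(C,2x)\geq2$. We view $x$ as a reduced divisor on $C_{\kb}$. Apply Lemma \ref{reider} with $T=2x$, and let $E_1$ be an integral component of $G$. Then $E_1|_C\leq2x+R$, and $E_1|_C$ has at most $16L^2+\delta$ multiple points. It follows that $E_1$ contains at least $C\cdot E_1-c$ geometric points of $x$.

The same is true for each of the conjugates $E_1,\dots,E_s$ of $E_1$ over $K$. Counting the points of $x$ on the first $j$ of them gives
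$$\deg x\geq\sum_{i=1}^jC\cdot E_i-jc-16L^2j^2\geq\sum_{i=1}^jC\cdot E_i-M\qquad\text{for }j\leq\min(s,L+1).$$
Since $C\cdot E_i\geq n>M$ and $\deg x\leq nL$, we must have $s\leq L$. Put $E=E_1+\dots+E_s$. This is a prime divisor on $S_K$. It meets $x$, hence contains it, and so
$$\deg x\leq C\cdot E\leq\deg x+M<n(L+1).$$
Thus $h\cdot E\leq L$. By Lemma \ref{surface}, $E=D|_S$ for a unique effective $D$ of degree at most $\Lambda$. By uniqueness $D$ is defined over $K$, and it is prime because $E$ is.

(2) The bijection of Lemma \ref{surface} is additive, so the restriction of the pencil to $S$ has no fixed component. Two of its members therefore meet in a finite scheme, whose length is at most $L^2\leq M$. The base divisor of the pencil on $C$ is a subscheme of this scheme.
\end{proof}

\section{Curves with prescribed points of low degree}\label{prescribedsection}

\begin{proof}[Proof of Theorem \ref{universalthm}]
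By Lemma \ref{embedding} we may assume that $Z\subset Y\subset J$. Take $m$ large and $\cE=\cE_Y\oplus\cE_Z$, and form $\cG$, $P$ and $H_0$ as in Section \ref{bundlesection}. Apply Proposition \ref{cutting} with a very ample multiple $H$ of $H_0$ and with $\Lambda=\deg\xi$. We obtain $C$, $M$ and $\nu$, and we put $d=\nu\Lambda=\xi\cdot C$.

By Proposition \ref{leastdegree} and Lemma \ref{fourier}, the nonzero effective divisors of degree at most $\Lambda$ on $P_K$ are the members of the linear systems $|\cO(1)\otimes\pi^*\alpha|$ with $\alpha\in Y(K)$. For $\alpha\in Z(K)$ this system is a pencil without fixed components. For the other $\alpha\in Y(K)$ it consists of one divisor $D_\alpha$. Since $F\cdot C>0$, the map $C\to B$ is surjective, and pullback from $J$ to $\Pic^0_C$ has finite kernel.

If $Z(K)\neq\emptyset$, Proposition \ref{cutting}(2) gives $\airr_KC\leq\gon_KC\leq d$. From now on suppose that $Z(K)=\emptyset$.

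If $Y(K)$ is infinite, the divisors $D_\alpha|_C$ have degree $d$ and lie in infinitely many linear equivalence classes, so $\airr_KC\leq d$. If $Y(K)$ is finite, Proposition \ref{cutting}(1) places almost all points of degree at most $d$ on finitely many divisors, none of which contains $C$. So $\airr_KC>d$.

It remains to show that $\gon_KC>d$. Suppose that $C_K\to\PP^1_K$ has degree $e\leq d$. By Hilbert's irreducibility theorem, infinitely many of its fibres are closed points $x$ of degree $e$. For almost all of them, Proposition \ref{cutting}(1) gives an $\alpha\in Y(K)$ and an effective divisor $x'$ over $K$ with
$$D_\alpha|_C=x+x',\qquad\deg x'\leq M.$$
There are only finitely many possible $x'$. Indeed, $C_K$ has finitely many points of degree at most $M$, by Proposition \ref{cutting}(1) and the inequality $\nu>2M$. All the $x$ are linearly equivalent, so $D_\alpha|_C$ lies in finitely many classes. Hence there are finitely many $\alpha$, and so finitely many $x$. This is a contradiction.

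That $C$ and $d$ can be found by an algorithm is checked in Remark \ref{effective}.
\end{proof}

Points of degree at most $d$ detect closed conditions on $\alpha$. To detect open conditions we use points of prescribed degree, and arrange that the unwanted pencils acquire a fixed component.

\begin{prop}\label{locallyclosed}
Let $U$ be a locally closed subvariety of an abelian variety over $k$. One can construct finitely many nice curves $C_i/k$ and integers $d_i$ such that, for every $K$, we have $U(K)\neq\emptyset$ if and only if some $(C_i)_K$ has infinitely many points of degree $d_i$.
\end{prop}

\begin{proof}
We may assume that $U$ is nonempty and lies in $J$. Let $Y$ be its closure. For large $m$, the variety $U$ is the union of finitely many open sets $Y_\sigma=\{\sigma\neq0\}$ with $0\neq\sigma\in H^0(Y,\cM^m)$. So we may assume that $U=Y_\sigma$.

Take $\cE=\cE_Y\oplus\cE_Y$, and form $\cG$, $P$ and $H_0$. The pair $(\sigma,0)$ is a nonzero linear form on the fibre $\cE_b$. Extend it to $\cG_b$, and let $z\in P(k)$ be the corresponding point. For each $\alpha\in Y(K)$ we have a pencil $|\cO(1)\otimes\pi^*\alpha|$. By the last statement of Lemma \ref{fourier},
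\begin{equation}\label{basepoint}
z\text{ is a base point of }|\cO(1)\otimes\pi^*\alpha|\iff\sigma(\alpha)=0.
\end{equation}

Let $\rho:P'\to P$ be the blowup at $z$, with exceptional divisor $E_z$. Choose a rational $\epsilon$ with $0<\epsilon<1/2$ such that $\rho^*H_0-2\epsilon E_z$ is ample. Then $H_1=\rho^*H_0-\epsilon E_z$ is ample too. We claim that a prime divisor $D'\subset P'_K$ with $D'\cdot H_1^{r-1}=1/2$ is the pullback of a divisor of class $\xi$ which misses $z$.

Since $E_z\cdot H_1^{r-1}=\epsilon^{r-1}<1/2$, we have $D'=\rho^*D-eE_z$, where $D$ is a prime divisor of multiplicity $e$ at $z$. Put $a=D\cdot H_0^{r-1}$. Intersecting $D'$ with powers of the two ample classes gives
$$a-e(2\epsilon)^{r-1}>0,\qquad a-e\epsilon^{r-1}=\tfrac12.$$
As $r\geq3$, this forces $a<2/3$. By Proposition \ref{leastdegree}, $D$ has class $\xi$ and $a=1/2$. Hence $e=0$, which proves the claim.

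Apply Proposition \ref{cutting} to $P'$, a very ample multiple of $H_1$, and $\Lambda=\deg\rho^*\xi$. Put $d=\nu\Lambda$. We show that the pairs $(C,d')$ with $d-M\leq d'\leq d$ have the required property.

If $\alpha\in U(K)$, then by \eqref{basepoint} the pullback of its pencil to $P'_K$ has no fixed component. It induces a map $C_K\to\PP^1_K$ of some degree $d'$ in this range. By Hilbert's irreducibility theorem, $C_K$ has infinitely many points of degree $d'$.

Conversely, suppose that $C_K$ has infinitely many points of degree $d'$, with $d'$ in this range. Then there is a prime divisor $D'\subset P'_K$ with $\deg D'\leq\Lambda$ and $\nu\deg D'\geq d-M>\nu(\Lambda-1)$. So $\deg D'=\Lambda$. By the claim, one of the pencils with $\alpha\in Y(K)$ has a member which misses $z$. By \eqref{basepoint}, $\alpha\in U(K)$.
\end{proof}

\begin{remark}\label{effective}
The constructions of this section are algorithmic. We choose in turn the curve $B$ and the embedding in $J$, the integer $m$ and the sections $\sigma$, the extension $\cG$, the divisor $H$, the pair $(t,S)$ and the curve $C$. Each choice exists by the results above, so it is enough to see that the properties required of it are decidable.

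Jacobians and direct images of coherent sheaves are computable. Smoothness, and the property of being a closed immersion, are decidable; the latter lets us find $H$ and $\epsilon$. Every line bundle of degree $c$ on $B_{\kb}$ has the form $\cO(T+(c-g)b)$ with $T\in\Sym^gB$, so conditions on $h^0(\cG\otimes\alpha)$ for all $\alpha$ are first order. A bundle has a subbundle of rank $s$ and degree at least $c$ if and only if some line bundle of degree $c$ has a nonzero map to its $s$-th exterior power with decomposable image. So bounds on $\mu_{\max}$, and semistability, are first order. Finally, the conclusions of Lemmas \ref{surface} and \ref{transversal} quantify only over cycles of known bounded degree, and are first order in Chow coordinates. No information about rational points of $Y$, $Z$ or $U$ is used.
\end{remark}

\section{Deciding whether there are infinitely many points}\label{algorithmsection}

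We now turn to the reductions in the other direction. An oracle for the effective Mordell--Lang problem also solves the existence problem, so the next three lemmas apply with either oracle.

\begin{lem}\label{mordellweil}
With an oracle for the existence problem, one can decide whether a torsor under an abelian variety $A/k$ has a rational point, and one can compute generators and relations for $A(k)$.
\end{lem}

\begin{proof}
Let $T$ be a torsor, and find a finite extension $K$ with $T(K)\neq\emptyset$. Then $T$ is a closed subvariety of the Weil restriction of $T_K\cong A_K$, which is an abelian variety over $k$. So the oracle applies to $T$, and if there is a point we find it by search.

The rest is the usual proof of the Mordell--Weil theorem \cite[Part C]{HiSi}, whose only ineffective step has just been removed. Compute the finitely many $2$-coverings of $A$ which are unramified outside $2$, the archimedean places and the places of bad reduction. Testing them gives representatives of $A(k)/2A(k)$, and descent by heights gives generators. Dependence of points is certified by finding a relation, and independence by approximating their regulator. This yields the relations.
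\end{proof}

The existence oracle does not tell us whether a list of known points is complete. It can nevertheless decide finiteness.

\begin{lem}\label{infinite}
Let $Y\subset A$ be closed, let $n\geq1$, and let $\Gamma\subset A(k)$ be a given union of cosets of $nA(k)$. With an oracle for the existence problem, one can decide whether $Y\cap\Gamma$ is empty, and whether it is infinite.
\end{lem}

\begin{proof}
The coset $a+nA(k)$ meets $Y$ if and only if the preimage of $Y$ under $v\mapsto a+nv$ has a rational point. This decides emptiness.

For $j\geq0$ consider the closed set
$$\Omega_j=\{(y,v)\in A\times A:y+iv\in Y\text{ for }0\leq i\leq j\}.$$
These sets decrease, so we can compute a $j$ with $\Omega_j=\Omega_{j+1}$. Then $\Omega=\Omega_j$ is stable under $(y,v)\mapsto(y+v,v)$. So $(y,v)\in\Omega$ if and only if $y+iv\in Y$ for all $i\geq0$.

Choose a prime $\mathfrak p$ of good reduction for $A$, and a prime number $\ell$ which is prime to $\mathfrak p$ and to $\#A(\F_{\mathfrak p})$. For every abelian subvariety $A'\subset A$, the order of $(A/A')(\F_{\mathfrak p})$ divides $\#A(\F_{\mathfrak p})$. Hence $(A/A')(k)$ has no $\ell$-torsion. We claim that
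\begin{equation}\label{criterion}
Y\cap\Gamma\text{ is infinite}\iff\Omega\text{ meets }\Gamma\times(A(k)\setminus\ell A(k)).
\end{equation}

Suppose that $Y\cap\Gamma$ is infinite. By Theorem \ref{faltings} there are $y\in\Gamma$ and an abelian subvariety $A'$ of positive rank with $y+A'\subset Y$. Take $v\in A'(k)\setminus\ell A'(k)$. Then $(y,v)\in\Omega$. If $v=\ell v'$ with $v'\in A(k)$, the image of $v'$ in $(A/A')(k)$ is killed by $\ell$. So $v'\in A'(k)$, contrary to the choice of $v$. Thus $v\notin\ell A(k)$.

Conversely, let $(y,v)$ lie in the intersection. The torsion subgroup of $A(k)$ is contained in $\ell A(k)$, so $v$ has infinite order. The points $y+inv$ with $i\geq0$ are then distinct points of $Y\cap\Gamma$.

The right side of \eqref{criterion} asks whether a closed subvariety of $A\times A$ meets a union of cosets of $n\ell(A\times A)(k)$. These cosets can be listed by Lemma \ref{mordellweil}, so the first part of the proof applies.
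\end{proof}

Let $C/k$ be a nice curve with Jacobian $J_C$. Write $W^1_e\subset W_e\subset\Pic^e_C$ for the closed subvarieties of classes with $h^0\geq2$ and $h^0\geq1$. Let $\Pi_e\subset\Pic^e_C(k)$ be the set of classes represented by a divisor defined over $k$.

\begin{lem}\label{brauer}
With an oracle for the existence problem, one can write $\Pi_e$ as an explicit, possibly empty, union of cosets of $nJ_C(k)$ for some $n\geq1$.
\end{lem}

\begin{proof}
By Lemma \ref{mordellweil} we can decide whether the torsor $\Pic^e_C$ has a rational point. If it has, we find one and use it to identify $\Pic^e_C$ with $J_C$. Let $n$ be the degree of a closed point of $C$. The obstruction to representing a class by a rational divisor is a homomorphism from $\Pic_C(k)$ to the $n$-torsion of the Brauer group of $k$. So $\Pi_e$ is a union of cosets of $nJ_C(k)$, and we need only test one class in each coset.

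After adding a rational divisor of large degree, the effective divisors in the class form a Severi--Brauer variety. The class lies in $\Pi_e$ if and only if this variety has a rational point. By the Hasse principle, a simultaneous search for a point and for a local obstruction terminates.
\end{proof}

We can now prove the main theorems.

\begin{proof}[Proof of Theorem \ref{minthm}]
Let $Y$ be a nonempty closed subvariety of an abelian variety, and apply Theorem \ref{universalthm} with $Z=Y$. Then
$$Y(k)\neq\emptyset\iff\gon_kC\leq d\iff\airr_kC\leq d.$$
So an oracle for (1) or for (2) solves (3).

Now assume an oracle for (3), and let $C$ and $d$ be given. We have $\gon_kC\leq d$ if and only if $W^1_e\cap\Pi_e\neq\emptyset$ for some $e\leq d$. In that case $\airr_kC\leq d$ as well. Otherwise each class in $W_e\cap\Pi_e$ with $e\leq d$ contains exactly one effective divisor, and $\airr_kC\leq d$ if and only if one of these sets is infinite. All these conditions are decided by Lemmas \ref{infinite} and \ref{brauer}. Letting $d=1,2,\dots$ computes both invariants.
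\end{proof}

\begin{proof}[Proof of Theorem \ref{exactthm}]
Assume an oracle which decides whether a curve has infinitely many points of a given degree. By Proposition \ref{locallyclosed} we can decide whether any locally closed subvariety of an abelian variety has a rational point. Given a closed $Y\subset A$, enumerate the finite lists of pairs $(y_i,A_i)$, where $y_i\in Y(k)$ and $A_i$ is an abelian subvariety with $y_i+A_i\subset Y$. For each list, test whether
$$Y\setminus\bigcup_i\,(y_i+A_i)$$
has a rational point. By Theorem \ref{faltings} we eventually reach a list for which it has none. Then $Y(k)=\bigcup_i(y_i+A_i(k))$, and Lemma \ref{mordellweil} provides generators for the groups $A_i(k)$.

Conversely, assume an oracle for the effective Mordell--Lang problem, and let $C$ and $d$ be given. Put $\Sigma_e=W_e\cap\Pi_e$. Let $V\subset W^1_d$ be the closed subvariety of classes whose linear system has a base point. We claim that $C$ has infinitely many points of degree $d$ if and only if at least one of the following holds:
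\begin{enumerate}[(a)]
\item the set $(W^1_d\setminus V)\cap\Pi_d$ is nonempty;
\item the set $\Sigma_d\setminus\bigl(W^1_d\cup\bigcup_{0<e<d}(\Sigma_e+\Sigma_{d-e})\bigr)$ is infinite.
\end{enumerate}
This is a form of the criterion of \cite{BELOV}. If a point $x$ of degree $d$ has $h^0(x)\geq2$, the base divisor of $|x|$ is rational and strictly smaller than $x$. It is therefore zero, and (a) holds. In turn (a) gives a map of degree $d$ to $\PP^1_k$, and so infinitely many points of degree $d$. The points of degree $d$ with $h^0(x)=1$ correspond bijectively to the elements of the set in (b). This proves the claim.

The oracle and Lemmas \ref{mordellweil} and \ref{brauer} give a presentation of the finitely generated group $\Pic_C(k)$. They also express $W_e(k)$, $W^1_d(k)$, $V(k)$ and $\Pi_e$ as finite unions of cosets in it. Sums and intersections of such sets can be computed and are of the same form. So the sets in (a) and (b) are explicit Boolean combinations of cosets in a finitely generated abelian group. Emptiness and finiteness of such a set are statements of Presburger arithmetic, and are therefore decidable.
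\end{proof}

\begin{proof}[Proof of Corollary \ref{descentcor}]
Given $Y\subset A$, run two searches in parallel. The first looks for a point of $Y(k)$. The second, for each $n$, lists a finite set of $n$-coverings which contains the $n$-Selmer group, and looks for a local obstruction on the preimage of $Y$ in each of them. If abelian descent suffices, one of the searches terminates. So the existence problem is decidable, and Theorem \ref{minthm} applies.

By Abramovich \cite{Abramovich} we have $\gon_\Q X_0(N)\geq7N/800$. Together with $\gon_\Q\leq2\airr_\Q$, this shows that only the levels $N\leq1600d/7$ need to be tested.
\end{proof}

We finish with two special cases of Theorem \ref{universalthm}.

\begin{ex}
Let $Y=A$ be any abelian variety and let $Z=\emptyset$. The curve $C$ has gonality greater than $d$ over every $K$, and it has infinitely many points of degree at most $d$ over $K$ exactly when $A(K)$ has positive rank. For a hyperelliptic, bielliptic or Debarre--Fahlaoui curve, the points of low degree are accounted for by a conic or an elliptic curve. In large degree any abelian variety can take over this role.
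\end{ex}

\begin{ex}
Let $Y=Z$ be a torsor under an abelian variety, embedded as in Lemma \ref{mordellweil}; for instance, a torsor representing an element of a Tate--Shafarevich group. Then $\gon_KC\leq d$ exactly for the fields $K$ over which the torsor becomes trivial.
\end{ex}

\end{document}
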